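\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\htwo}{H^{2|2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Wb}{\overline W}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}
\begin{center}
{\LARGE Sharp tail bounds in the non-linear supersymmetric hyperbolic sigma model with hierarchical interactions}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
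\end{center}

\begin{abstract}
We consider the $\htwo$ model on a hierarchical lattice of any size, with arbitrary hierarchical weights and arbitrary uniform pinning. We prove that the hyperbolic distance of a spin from the reference spin exceeds $t$ with a probability between $e^{-I(t)}$ and $e^{-I(t)+3t}$, where $I(t)$ is the least classical action needed to move the spin that far. For non-increasing weights, the constant $3$ can be replaced by $1/2$, which is optimal. We deduce two-sided bounds for moments of every order. For the weights studied by Disertori, Merkl, and Rolles, we obtain, in the whole range $\alpha>1$, the exact logarithmic asymptotics of tails and moments, and the leading order of the largest distance in the lattice.\footnote{MSC2020 subject classifications: Primary 82B20; Secondary 60F10, 60G60.}
\end{abstract}

\section{Introduction and results}

Zirnbauer's $\htwo$ model \cite{Z} is a spin system with values in a supersymmetric extension of the hyperbolic plane. It serves as a simplified setting for the Anderson transition. On $\Z^d$, $d\ge3$, it is ordered for strong interactions \cite{DSZ} and disordered for weak ones \cite{DS}. One of its marginals is the mixing measure of the vertex-reinforced jump process \cite{ST}, and this marginal can be encoded by a random Schr\"odinger operator \cite{SZ}.

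For hierarchical interactions, Disertori, Merkl, and Rolles found an exact coarse-graining \cite{DMR22}. They used it to bound the horospherical field $u$ in \cite{DMR23} and the full hyperbolic distance in \cite{DMR24}. Wang and Zeng \cite{WZ} studied the recurrent regime, and Huang, Wang, and Zeng \cite{HWZ} constructed a continuum limit.

The main theorem of \cite{DMR24} is an upper bound for moments of the hyperbolic cosine of the distance. It needs strong interactions, a growth condition on the weights, and an upper bound on the order of the moment. Here we determine the tail of the distance, up to a factor $e^{3t}$, without any of these restrictions.

\subsection{The non-linear supersymmetric hyperbolic sigma model}

Let $\Lambda$ be a finite set and $\rho\notin\Lambda$ a pinning vertex. Every pair of distinct vertices in $\Lambda\cup\{\rho\}$ carries a weight $W_{jk}=W_{kj}\ge0$, and the pairs with positive weight form a connected graph. We use horospherical coordinates $u,s\in\R^\Lambda$, with $u_\rho=s_\rho=0$, and set
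\begin{align}
B_{jk}&=\cosh(u_j-u_k)+\tfrac12(s_j-s_k)^2e^{u_j+u_k},\\
A(u)&=\sum_{\{j,k\}}W_{jk}\big(\cosh(u_j-u_k)-1\big),\qquad
s^tD(u)s=\sum_{\{j,k\}}W_{jk}e^{u_j+u_k}(s_j-s_k)^2 .
\end{align}
The sums include the pairs containing $\rho$, and the last formula defines a symmetric matrix $D=D(u)$. None of our observables involves the Grassmann variables. Integrating them out leaves the probability measure
\begin{align}\label{eq:mu}
\PP(du\,ds)=e^{-A(u)-\frac12s^tDs}\,\det D\,\prod_{j\in\Lambda}\frac{e^{-u_j}}{2\pi}\,du_j\,ds_j ;
\end{align}
see \cite{DSZ} and \cite[Section 1.1]{DMR24}. We write $\E$ for its expectation. The hyperbolic distance between the spin at $i\in\Lambda$ and the reference spin at $\rho$ is
\[
\varphi_i:=\arcosh B_{i\rho}\ \ge|u_i| .
\]

\paragraph{Aim of this paper.}
We compare the law of $\varphi_i$ with a deterministic convex problem. For $t,p\in\R$, let
\begin{align}
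I(t):=\min\{A(u):u_i=t\},\qquad
\Psi(p):=\max_u\{pu_i-A(u)\}=\max_t\{pt-I(t)\}.
\end{align}
Both functions are even and convex and vanish at $0$. One may view $I$ as a non-linear effective conductance. Indeed, if $R$ is the effective resistance between $i$ and $\rho$ for the conductances $W$, then
\begin{align}\label{eq:IR}
\frac{t^2}{2R}\le I(t)\le\frac{\cosh t-1}{R}.
\end{align}
The first inequality follows from Dirichlet's principle. For the second, insert the harmonic function with $u_i=t$ and use
\begin{align}\label{eq:cosh}
\cosh(\lambda t)-1\le\lambda^2(\cosh t-1)\quad\text{for }|\lambda|\le1 .
\end{align}

\subsection{Hierarchical model}

Let $\Lambda_N=\{0,1\}^N$ be the set of leaves of the binary tree of depth $N$, and let $d_H(j,k)$ be the height of the least common ancestor of $j$ and $k$. The hierarchical model has the weights
\begin{align}
W_{jk}=w(d_H(j,k)),\qquad W_{j\rho}=h\qquad(j,k\in\Lambda_N,\ j\ne k),
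\end{align}
where $w:\{1,\dots,N\}\to[0,\infty)$ and $h>0$ are arbitrary. By symmetry, $I$, $\Psi$, and $R$ do not depend on $i$. Our main result is the following.

\begin{theorem}[Tails in the hierarchical model]\label{thm:tail}
For all $N$, $w$, $h$, all $i\in\Lambda_N$, and all $t\ge0$,
\begin{align}\label{eq:tail}
e^{-I(t)}\le\PP(\varphi_i>t)\le e^{-I(t)+3t}.
\end{align}
If $w$ is non-increasing, then
\begin{align}\label{eq:tail-mono}
\PP(\varphi_i>t)\le e^{-I(t)+t/2}.
\end{align}
The constant $1/2$ is optimal: there are no $c<1/2$ and $C<\infty$ such that $\PP(\varphi_i>t)\le Ce^{-I(t)+ct}$ holds for all $N$, $h$, $t$, and all non-increasing $w$.
\end{theorem}

The lower bound is an equality for $w\equiv0$. The corresponding statement for moments reads as follows.

\begin{theorem}[Moments of every order]\label{thm:moments}
For all $N$, $w$, $h$, all $i\in\Lambda_N$, and all $m\ge0$,
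\begin{gather}
\Psi(m)\le\log\E[e^{-mu_i}]=\log\E[e^{(m+1)u_i}]\le\Psi(m+3),\label{eq:mom}\\
2^{-m}e^{\Psi(m)}\le\E[B_{i\rho}^m]\le1+me^{\Psi(m+4)}.\label{eq:momB}
\end{gather}
If $w$ is non-increasing and $m>0$, then
\begin{align}\label{eq:mom-mono}
\frac{\Psi(m)}{m}\le\frac1m\log\E[e^{-mu_i}]\le\frac{\Psi(m+1)}{m+1}.
\end{align}
\end{theorem}

\subsection{Applications}

The main theorem of \cite{DMR24} assumes
\begin{align}\label{eq:DMR}
w(l)\ge8\Wb\,4^{-l}l^\alpha,\qquad h\ge2\Wb\,2^{-N}(N+1)^\alpha
\end{align}
with $\alpha>3$. It states that $\E[B_{i\rho}^m]\le1+\kappa$ if $m\le c(\alpha)\kappa\Wb$, $\kappa$ is small enough, and $\Wb$ is large enough depending on $\alpha$ and $\kappa$. The case $1<\alpha\le3$ is left open there. This regime of small moments is the Gaussian part of Theorem~\ref{thm:tail}.

\begin{corollary}[Small fluctuations]\label{cor:small}
In any hierarchical model, let $0\le m<1/R$ and $v:=R/(1-mR)$. Then
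\begin{align}\label{eq:small}
mv\,e^{-v-mv^2}\le\E[B_{i\rho}^m]-1\le mv\big(1+8\sqrt v\,e^{9v/2}\big).
\end{align}
In particular, assume \eqref{eq:DMR} with $\alpha>1$ and $\Wb\ge20\zeta(\alpha)$, where $\zeta(\alpha)=\sum_{l\ge1}l^{-\alpha}$. Then $\E[B_{i\rho}^m]\le1+\kappa$ for all $\kappa\in(0,1]$ and $0\le m\le\kappa\Wb/(2\zeta(\alpha))$.
\end{corollary}

Higher moments are not governed by the resistance. For the weights \eqref{eq:DMR}, they involve the constant
\begin{align}\label{eq:calpha}
c_\alpha:=\int_0^{\log2}\left(\frac{(5-4\cosh r)^2}{12\sinh r}\right)^{1/\alpha}dr ,
\end{align}
which is finite for $\alpha>1$.

\begin{theorem}[Exact asymptotics]\label{thm:asymp}
Fix $\alpha>1$ and $\Wb>0$, and assume equality in \eqref{eq:DMR}. Let $N\to\infty$.
\begin{enumerate}
\item[(a)] If $t\to\infty$ and $t/N\to0$, then
\[
-\log\PP(\varphi_i>t)\sim\frac{\Wb\,t^{\alpha+1}}{(\alpha+1)c_\alpha^\alpha}.
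\]
\item[(b)] If $m\to\infty$ and $m/N^\alpha\to0$, then
\[
\log\E[B_{i\rho}^m]\sim\log\E[e^{\pm mu_i}]\sim\frac{\alpha c_\alpha}{\alpha+1}\,\Wb^{-1/\alpha}\,m^{1+1/\alpha}.
\]
\item[(c)] In probability,
\[
\frac1{t_N}\max_{i\in\Lambda_N}\varphi_i\to1,\qquad\text{where}\quad
t_N:=\left(\frac{(\alpha+1)c_\alpha^\alpha\,N\log2}{\Wb}\right)^{1/(\alpha+1)} .
\]
\end{enumerate}
\end{theorem}

The upper bounds also transfer to all models with larger weights. Such a transfer was not available in \cite{DMR24} for observables depending on $s$. On $\Z^d$ it identifies the tail exponent. We write $|\cdot|$ for the maximum norm.

\begin{theorem}[Long-range weights on $\Z^d$]\label{thm:Zd}
Let $d\ge1$, $0<\sigma<\min\{d,2\}$, and $\Wb>0$. Take $\Lambda=\{0,\dots,2^n-1\}^d$ with
\[
W_{jk}=\Wb|j-k|^{-d-\sigma},\qquad W_{j\rho}=\sum_{k\in\Z^d\setminus\Lambda}\Wb|j-k|^{-d-\sigma}.
\]
There are $c,C,z_0\in(0,\infty)$, depending only on $d$, $\sigma$, and $\Wb$, such that
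\[
\exp\big(-Cz^{1-\sigma/d}\big)\le\PP(B_{i\rho}>z)\le\exp\big(-cz^{1-\sigma/d}\big)
\]
whenever $z\ge z_0$ and $\Lambda$ contains all $j\in\Z^d$ with $|j-i|^d\le2z$.
\end{theorem}

\subsection{Discussion}

The closest earlier results are \cite[Theorem 1.1]{DMR24}, described above, and \cite[Theorem 3.2]{DMR23}. The latter allows $\alpha>1$ and bounds $\log\E[e^{\pm mu_i}]$, $m\ge1$, by a multiple of $m^2/\Wb$. Theorem~\ref{thm:asymp} shows that the true order for large $m$ is $m^{1+1/\alpha}$. For finiteness of moments with nearest-neighbor weights, see \cite{R,BLPS}.

The idea that tails in supersymmetric sigma models are governed by a classical saddle point comes from the physics of anomalously localized states \cite{MK,FE}, where it is an approximation at large conductance. Theorem~\ref{thm:tail} turns it into an inequality for all interaction strengths, uniformly in the volume.

The lower bound in \eqref{eq:tail} holds on every graph. The upper bound does not, with any constant in place of $3$. Indeed, gluing $n$ copies of a graph at $i$ and at $\rho$ raises $e^{I(t)}\PP(\varphi_i>t)$ to the power $n$, by \eqref{eq:mixture} below. We do not claim that $3$ is optimal, and we do not know whether \eqref{eq:tail-mono} holds for non-monotone $w$.

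We use two exact transformations of the model, neither of which is new. The removal of a vertex is a case of the restriction property \cite{SZ,LW,DMR24b}. The merging of two vertices is the coarse-graining of \cite{DMR22}; its inverse is described in \cite{HWZ}, and a related two-vertex computation underlies \cite{P}. We prove both in the form we need. The new ingredient is a comparison, scale by scale, between the resulting integrals and the variational problem. It rests on two concavity properties of the latter. They allow us to pay for the errors of all scales with a single shift of the exponent $m$.

\paragraph{How this paper is organized.}
Section~\ref{sec:general} contains the bounds valid on all graphs. Theorems~\ref{thm:tail} and~\ref{thm:moments} are proved in Section~\ref{sec:hier}, and the applications in Section~\ref{sec:appl}.

\section{Bounds on general graphs}\label{sec:general}

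\subsection{Notation}

We write $\psi_j=e^{u_j}$ and $U(x)=\frac12(x+x^{-1})-1$, so that $A(u)=\sum_{\{j,k\}}W_{jk}U(\psi_j/\psi_k)$. By \eqref{eq:mu}, the field $u$ has the density
\begin{align}\label{eq:udensity}
e^{-A(u)}\sqrt{\det D}\,\prod_{j\in\Lambda}\frac{1}{\sqrt{2\pi}\,\psi_j}.
\end{align}
Given $u$, the field $s$ is centered Gaussian with covariance $D^{-1}$.

For $\gamma>0$, let $\IG_\gamma(dx)=\sqrt{\gamma/(2\pi)}\,x^{-3/2}e^{-\gamma U(x)}dx$ be the inverse Gaussian law on $(0,\infty)$ with mean $1$. The classical formula
\begin{align}\label{eq:bessel}
\int_0^\infty x^{-3/2}e^{-(ax+b/x)/2}\,dx=\sqrt{2\pi/b}\;e^{-\sqrt{ab}}\qquad(a,b>0)
\end{align}
gives, for $\lambda\ge0$,
\begin{align}\label{eq:exact}
\int e^{-\lambda x}\,\IG_\gamma(dx)=e^{\gamma-\sqrt{\gamma^2+2\gamma\lambda}}=\max_{x>0}e^{-\lambda x-\gamma U(x)}.
\end{align}
Thus, for exponential functions, the saddle point value is exact. Substituting $x\mapsto1/x$, we also get
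\begin{align}\label{eq:sym}
\int xf(1/x)\,\IG_\gamma(dx)=\int f(x)\,\IG_\gamma(dx)\qquad(f\ge0).
\end{align}

\subsection{Removing a vertex}

\begin{lemma}[Random star-mesh transformation]\label{le:star}
Let $k\in\Lambda$ and $\gamma=\sum_{j\ne k}W_{jk}$, the sum including $j=\rho$. For $x>0$, give the remaining pairs of vertices the weights
\[
W^x_{jj'}=W_{jj'}+xW_{jk}W_{j'k}/\gamma .
\]
Let $A^x$ and $\PP^x$ belong to these weights, and let $u',s'$ be the restrictions of $u,s$ to $\Lambda\setminus\{k\}$. Then $(u',s')$ has the law $\int\PP^x\,\IG_\gamma(dx)$. Moreover,
\begin{align}\label{eq:star}
A(u)=A^x(u')+\gamma U(x)\qquad\text{for }x=\gamma\psi_k\Big/\sum_{j\ne k}W_{jk}\psi_j .
\end{align}
\end{lemma}

\begin{proof}
With $x$ as in \eqref{eq:star}, the edges at $k$ contribute
\[
\frac\gamma{2x}+\frac x{2\gamma}\sum_{j,j'\ne k}W_{jk}W_{j'k}\frac{\psi_j}{\psi_{j'}}-\gamma
=\gamma U(x)+\frac x\gamma\sum_{\{j,j'\}\not\ni k}W_{jk}W_{j'k}U(\psi_j/\psi_{j'})
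\]
to $A(u)$. This proves \eqref{eq:star}.

We have $D_{kk}=\gamma\psi_k^2/x$, and the Schur complement of this entry in $D$ is the matrix $D^x(u')$ belonging to $W^x$. Hence $s'$ has conditional covariance $(D^x)^{-1}$, and $\det D=(\gamma\psi_k^2/x)\det D^x$. Consequently, \eqref{eq:udensity} equals the density of $u'$ under $\PP^x$ times $\sqrt{\gamma/(2\pi x)}\,e^{-\gamma U(x)}$. Since $du_k=dx/x$ for fixed $u'$, the claim follows.
\end{proof}

\begin{lemma}[Tail bounds on any graph]\label{le:general}
For all weights, all $i\in\Lambda$, and all $t,m\ge0$,
\begin{align}\label{eq:general}
e^{-I(t)}\le\PP(\varphi_i>t)\le e^{-mt}\,\E[e^{-mu_i}]=e^{-mt}\,\E[e^{(m+1)u_i}].
\end{align}
\end{lemma}

\begin{proof}
First let $\Lambda=\{i\}$ and $W_{i\rho}=\omega$. In the coordinates $a=2\sinh(u_i/2)$ and $b=s_ie^{u_i/2}$, we have $B_{i\rho}=1+(a^2+b^2)/2$ and
\[
\PP(da\,db)=\frac\omega{2\pi}e^{-\omega(a^2+b^2)/2}\big(1-\tanh(u_i/2)\big)\,da\,db .
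\]
The hyperbolic tangent is odd in $a$, so it does not affect the law of $B_{i\rho}$. Therefore $\PP(\varphi_i>t)=e^{-\omega(\cosh t-1)}=e^{-I(t)}$. The law of $\psi_i$ is $\IG_\omega$, and the equality in \eqref{eq:general} is \eqref{eq:sym}. Next, integrate the inequality $x^{-m}\ge\exp(mt-m(e^tx-1))$ using \eqref{eq:exact}, and bound the maximum from below by the value at $x=e^{-t}$. This gives $\E[\psi_i^{-m}]\ge e^{mt-\omega(\cosh t-1)}$, which completes the proof for one vertex.

In general, remove all vertices of $\Lambda\setminus\{i\}$ with Lemma~\ref{le:star}. This writes the law of $(u_i,s_i)$ as a mixture of one-vertex models with a random weight $\omega$. In particular,
\begin{align}\label{eq:mixture}
\PP(\varphi_i>t)=\E\big[e^{-\omega(\cosh t-1)}\big].
\end{align}
The second inequality and the equality in \eqref{eq:general} are preserved under mixtures.

We prove the first inequality by induction on $|\Lambda|$. Let $u$ be a minimizer for $I(t)$ and $k\ne i$. The function $x\mapsto A^x(u')$ is affine and non-decreasing. By the induction hypothesis, \eqref{eq:exact}, and \eqref{eq:star},
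\[
\PP(\varphi_i>t)\ge\int e^{-A^x(u')}\,\IG_\gamma(dx)=\max_{x>0}e^{-A^x(u')-\gamma U(x)}\ge e^{-A(u)}=e^{-I(t)}.
\]
\end{proof}

\section{Bounds in the hierarchical model}\label{sec:hier}

By Lemma~\ref{le:general}, it remains to bound $\E[\psi_i^{m+1}]$ from above. We derive a recursion over scales for this moment and a parallel one for $\Psi$, and then compare the two.

\subsection{Recursion for the moments}

A \emph{block of level $l$} is a set $Q=\{k\in\Lambda_N:d_H(j,k)\le l\}$. It has $2^l$ elements. The total weight between its two halves, and the total weight between $Q$ and the rest of the graph, are
\begin{align}
K_l:=4^{l-1}w(l),\qquad H_l:=2^l\Big(h+\sum_{k=l+1}^N2^{k-1}w(k)\Big).
\end{align}
We set
\[
\psi_Q:=\frac1{|Q|}\sum_{j\in Q}\psi_j,\qquad
y_Q:=\frac1{\psi_Q}\sum_{j\in Q}\sum_{k\notin Q}W_{jk}\psi_k ,
\]
where $k=\rho$ is included. Let $\F_l$ be the $\sigma$-field generated by the averages $\psi_Q$ of level $l$. The variables $y_Q$ of level $l$ are $\F_l$-measurable.

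For $l\ge1$, label the halves of $Q$ by $Q'$ and $Q''$ in any fixed order, and put
\[
X_Q:=\frac{\psi_{Q''}}{\psi_{Q'}},\qquad\gamma_Q:=K_l+\frac{y_Q}4,\qquad
\xi_Q:=\sqrt{\gamma_Q}\,\big(X_Q^{-1/2}-X_Q^{1/2}\big).
\]
These definitions give
\begin{align}\label{eq:spine}
\frac{\psi_{Q'}}{\psi_Q}=\frac2{1+X_Q},\qquad
y_{Q'}=K_lX_Q+\frac{1+X_Q}4\,y_Q=\frac{y_Q}4+\gamma_QX_Q .
\end{align}

\begin{lemma}[Merging blocks]\label{le:merge}
Let $1\le l\le N$.
\begin{enumerate}
\item[(a)] The averages of level $l$ have the law of $\psi$ in the hierarchical model with $N-l$ levels, weights $4^lw(l+\cdot)$, and pinning $2^lh$. In particular, $\psi_{\Lambda_N}$ has the law $\IG_{H_N}$.
\item[(b)] The variables $\xi_Q$ of levels $1,\dots,l$ are independent, standard normal, and independent of $\F_l$. For $Q$ of level $l$, the law of $X_Q$ given $\F_l$ is $\frac{1+x}2\,\IG_{\gamma_Q}(dx)$.
\item[(c)] For every configuration, $A(u)=H_NU(\psi_{\Lambda_N})+\frac12\sum_Q\xi_Q^2$.
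\end{enumerate}
\end{lemma}

\begin{proof}
On any graph, let $a,b\in\Lambda$ satisfy $W_{aj}=W_{bj}$ for all $j\ne a,b$. Replace them by one vertex $c$ with weights $W_{cj}=2W_{aj}$ and $\psi_c=(\psi_a+\psi_b)/2$. We mark the quantities of the merged graph by a prime. Set
\[
X=\psi_b/\psi_a,\qquad y=\sum_jW_{cj}\psi_j/\psi_c,\qquad\gamma=W_{ab}+y/4 .
\]
The terms linear in $\psi_a,\psi_b$ from the edges to other vertices cancel in $A-A'$. Hence
\begin{align}\label{eq:merge-action}
A-A'=W_{ab}U(X)+\frac y4\Big(\frac{\psi_c}{\psi_a}+\frac{\psi_c}{\psi_b}-2\Big)=\gamma U(X).
\end{align}
With $s_c=(\psi_as_a+\psi_bs_b)/(2\psi_c)$, we have
\[
\psi_a(s_a-s_j)^2+\psi_b(s_b-s_j)^2=2\psi_c(s_c-s_j)^2+\frac{\psi_a\psi_b}{2\psi_c}(s_a-s_b)^2 .
\]
Thus $s^tDs=(s')^tD's'+\gamma\psi_a\psi_b(s_a-s_b)^2$. The maps $(s_a,s_b)\mapsto(s_c,s_b-s_a)$ and $(u_a,u_b)\mapsto(u_c,\log X)$ have Jacobian $1$. It follows that $\det D=\gamma\psi_a\psi_b\det D'$, and that the measure with density \eqref{eq:udensity} equals its primed version times
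\[
\sqrt{\frac\gamma{2\pi}}\,e^{-\gamma U(X)}\,\frac{1+X}{2\sqrt X}\,\frac{dX}X=\frac{1+X}2\,\IG_\gamma(dX).
\]
In the variable $\xi=\sqrt\gamma(X^{-1/2}-X^{1/2})$, which satisfies $\xi^2/2=\gamma U(X)$, this is the standard normal law. So $\xi$ is independent of the merged configuration.

Now merge the blocks of level $1$ one after another, then those of level $2$, and so on. When the halves of $Q$ are merged, $X$, $y$, and $\gamma$ equal $X_Q$, $y_Q$, and $\gamma_Q$. The merged configuration determines all variables of the later steps. This proves (a) and (b), and (c) follows from \eqref{eq:merge-action}.
\end{proof}

Fix $i$, and let $\{i\}=Q_0\subset Q_1\subset\dots\subset Q_N$ be the blocks containing it, labeled so that $Q_l'=Q_{l-1}$. We abbreviate $X_l=X_{Q_l}$, and likewise $y_l,\gamma_l,\xi_l$. For $m\ge0$ and $y>0$, define $M_0(y)=1$ and
\begin{align}\label{eq:Mrec}
M_l(y)=\int\Big(\frac{1+x}2\Big)^{-m}M_{l-1}\Big(\frac y4+\gamma x\Big)\,\IG_\gamma(dx),\qquad\gamma=K_l+\frac y4 .
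\end{align}
By induction, \eqref{eq:spine} and Lemma~\ref{le:merge}(b) give $\E[\psi_i^{m+1}\mid\F_l]=\psi_{Q_l}^{m+1}M_l(y_l)$. Since $y_N=H_N/\psi_{\Lambda_N}$, formula \eqref{eq:sym} yields
\begin{align}\label{eq:Mtop}
\E[\psi_i^{m+1}]=\int x^{-m}M_N(H_Nx)\,\IG_{H_N}(dx).
\end{align}

\subsection{Recursion for the variational problem}

For $u\in\R^{Q_l}$, let $A_l(u)$ be the part of the action coming from the edges inside $Q_l$. Denoting averages over $Q_l$ by a bar, we put
\begin{align}\label{eq:q}
q_l(u):=\tfrac12\big(\overline\psi\cdot\overline{\psi^{-1}}-1\big)=4^{-l}\sum_{\{j,k\}\subseteq Q_l}U(\psi_j/\psi_k).
\end{align}
Fix $p>0$. For $y>0$, define
\begin{align}\label{eq:g}
g_l(y):=\sup_{u\in\R^{Q_l}}\Big\{p\log\big(\psi_i/\overline\psi\,\big)-A_l(u)-y\,q_l(u)\Big\}.
\end{align}
The function $g_l$ is non-increasing, and $0\le g_l\le pl\log2$.

\begin{lemma}[Classical recursion]\label{le:classical}
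For $1\le l\le N$, $x,y>0$, and $\gamma=K_l+y/4$,
\begin{align}
g_l(y)&\ge-p\log\frac{1+x}2+g_{l-1}\Big(\frac y4+\gamma x\Big)-\gamma U(x),\label{eq:grec}\\
\Psi(p)&\ge-p\log x+g_N(H_Nx)-H_NU(x).\label{eq:gtop}
\end{align}
\end{lemma}

\begin{proof}
Extend a configuration $\psi$ on $Q_{l-1}$ to $Q_l$ by the constant $x\psi_{Q_{l-1}}$. This multiplies its average by $(1+x)/2$. Moreover,
\[
A_l=A_{l-1}+K_l\big(U(x)+xq_{l-1}\big),\qquad q_l=\tfrac14\big(U(x)+(1+x)q_{l-1}\big).
\]
Hence $A_l+yq_l=A_{l-1}+(y/4+\gamma x)q_{l-1}+\gamma U(x)$, which gives \eqref{eq:grec}.

The expression in \eqref{eq:g} is invariant under adding a constant to $u$. Choose the constant so that $\psi_{\Lambda_N}=1/x$. Then the pinning edges contribute $H_N(U(x)+xq_N)$ to $A$, which gives \eqref{eq:gtop}.
\end{proof}

\begin{lemma}[Concavity properties]\label{le:concave}
For arbitrary non-negative weights, the following hold.
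\begin{enumerate}
\item[(a)] $g_l(y)$ is a concave function of $1/y$.
\item[(b)] $g_l(y)-y/2$ is a concave function of $\log y$.
\item[(c)] $g_l(y)+p\log y$ is non-decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two terms in \eqref{eq:g} are concave in $u$, and a partial supremum of a jointly concave function is concave. So for (a) and (b) we only need to examine the last term.

Up to a constant factor, $\sqrt{q_l}$ is the Euclidean norm of the vector with entries $|\sinh((u_j-u_k)/2)|$. These are non-negative and convex, so $\sqrt{q_l}$ is convex. Hence $q_l(u)/r$ is jointly convex in $u$ and $r=1/y$, which proves (a). Claim (b) holds because
\[
yq_l(u)+\frac y2=\frac{4^{-l}}2\sum_{j,k\in Q_l}e^{\log y+u_j-u_k}
\]
is jointly convex in $u$ and $\log y$.

For (c), let $\lambda\ge1$ and $\psi'_j=\lambda^{-1}\psi_j+(1-\lambda^{-1})\overline\psi$. This preserves the average, and $\psi_i'\ge\psi_i/\lambda$. Every ratio $\psi_j/\psi_k$ moves towards $1$, so $A_l$ does not increase. By convexity of $x\mapsto1/x$, we have $q_l(u')\le q_l(u)/\lambda$. Therefore $g_l(\lambda y)\ge g_l(y)-p\log\lambda$.
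\end{proof}

\subsection{Bounds on one-dimensional integrals}

The next two lemmas bound an integral with respect to $\IG_\gamma$ by its saddle point value. In both proofs we use the following fact. If a concave function lies below a differentiable function and touches it at an interior point, then it lies below the tangent at that point.

\begin{lemma}[Saddle point bound]\label{le:laplace}
Let $G:(0,\infty)\to\R$ be a concave function of $1/x$ such that $G(x)-\gamma x/2$ is a concave function of $\log x$. If $G-\gamma U$ attains its maximum $S$ at $x_*$, then
\[
\int e^{G}\,d\IG_\gamma\le\min\{1/x_*,\sqrt2\}\,e^S .
\]
\end{lemma}

\begin{proof}
We have $G\le S+\gamma U$, with equality at $x_*$. Taking the tangent in the variable $1/x$ gives
\[
G(x)-\gamma U(x)\le S-\frac\gamma2\Big(x-2x_*+\frac{x_*^2}x\Big).
\]
By \eqref{eq:bessel}, the integral is at most $e^S/x_*$.

Next, $G(x)-\gamma x/2\le S+\gamma/(2x)-\gamma$. Taking the tangent in the variable $\log x$ gives
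\[
G(x)-\gamma U(x)\le S-a(z-1-\log z),\qquad z=\frac{x_*}x,\quad a=\frac\gamma{2x_*}.
\]
Hence the integral is at most $e^S\pi^{-1/2}(e/a)^a\,\Gamma(a+\frac12)$. This expression increases in $a$, by the standard inequality $(\log\Gamma)'(a+\frac12)>\log a$. By Stirling's formula, it tends to $\sqrt2\,e^S$ as $a\to\infty$.
\end{proof}

The second lemma is needed only for the optimal constant.

\begin{lemma}[Saddle point bound without prefactor]\label{le:sharp}
Let $m>0$ and $p=m+1$. Let $f:(0,\infty)\to(0,\infty)$ be convex, with $f(x)/(1+x)$ non-decreasing and $f(x)/(1+x)^2$ non-increasing. Then
\[
\int f^{-m}\,d\IG_\gamma\le e^{mS/p},\qquad S:=\max_{x>0}\{-p\log f(x)-\gamma U(x)\}.
\]
\end{lemma}

\begin{proof}
Multiplying $f$ by a constant, we may assume $S=0$. Since $f$ is increasing and $f(0+)>0$, the maximum is attained at some $x_*\le1$. Thus $f\ge e^{-\gamma U/p}$, with equality at $x_*$, and $f$ lies above the tangent $a+bx$ of $e^{-\gamma U/p}$ at $x_*$. The slope $b$ lies between the one-sided derivatives of $f$ at $x_*$. The monotonicity assumptions therefore give
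\[
\frac{f(x_*)}{1+x_*}\le b\le\frac{2f(x_*)}{1+x_*}.
\]
Hence $b>0$ and $a=f(x_*)-bx_*\ge0$. The function $-p\log(a+bx)-\gamma U(x)$ is concave in $\log x$ and stationary at $x_*$, so its maximum is $0$ as well. It thus suffices to treat $f(x)=a+bx$.

For $\lambda>0$, let $L(\lambda)=-\log\int e^{-\lambda f}d\IG_\gamma$. By \eqref{eq:exact} and $\gamma U\ge-p\log f$,
\begin{align}\label{eq:L}
L(\lambda)=\min_x\{\lambda f(x)+\gamma U(x)\}\ge\min_{r>0}\{\lambda r-p\log r\}=p+p\log(\lambda/p).
\end{align}
In terms of $z=\sqrt{1+2b\lambda/\gamma}\in(1,\infty)$, we have
\[
L=\frac{a\gamma}{2b}(z^2-1)+\gamma(z-1),\qquad k:=\frac\lambda L=\frac{z+1}{a(z+1)+2b}.
\]
Here $L$ is increasing and convex in $z$, while $k$ is increasing and concave in $z$. Hence $k$, and also $\log k$, is a concave function of $L\in(0,\infty)$. Inequality \eqref{eq:L} says that $\log k(L)\le L/p-1-\log(L/p)$, and the right-hand side is convex. So there are $c,\eta\in\R$ with
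\[
\log k(L)\le c+\eta L\le L/p-1-\log(L/p)\qquad\text{for all }L>0.
\]
The second inequality forces $p\eta<1$ and $e^c\le1-p\eta$.

Let $\mathcal L$ have the density $L^{m}e^{-L}/\Gamma(p)$. Then $\E[k(\mathcal L)^p]\le e^{pc}(1-p\eta)^{-p}\le1$. Integration by parts and Jensen's inequality now give
\[
\int f^{-m}\,d\IG_\gamma=\frac1{\Gamma(m)}\int_0^\infty\lambda^{m-1}e^{-L(\lambda)}d\lambda
=\frac1{\Gamma(p)}\int_0^\infty\lambda(L)^me^{-L}dL=\E[k(\mathcal L)^m]\le1 .
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:tail} and \ref{thm:moments}}

The lower bounds in \eqref{eq:tail}, \eqref{eq:mom}, and \eqref{eq:mom-mono}, as well as the equality in \eqref{eq:mom}, follow from Lemma~\ref{le:general}.

\medskip
\begin{proof}[Proof of the upper bound in \eqref{eq:mom}]
Take $p=m+3$ in \eqref{eq:g}. We show by induction that $M_l\le e^{g_l}$. For $l=0$, both sides equal $1$. For the induction step, let $y>0$, $\gamma=K_l+y/4$, and
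\[
G(x)=-m\log\frac{1+x}2+g_{l-1}\Big(\frac y4+\gamma x\Big).
\]
We check the hypotheses of Lemma~\ref{le:laplace}. The first summand is concave both in $1/x$ and in $\log x$. The function $1/(y/4+\gamma x)$ is concave in $1/x$, and $g_{l-1}$ is concave and non-decreasing in the reciprocal of its argument. Hence $G$ is concave in $1/x$. Similarly, $\log(y/4+\gamma x)$ is convex in $\log x$, and $g_{l-1}(y')-y'/2$ is concave and non-increasing in $\log y'$. Hence $G(x)-\gamma x/2$ is concave in $\log x$.

Since $G$ is continuous, non-increasing, and bounded above, $G-\gamma U$ has a maximizer $x_*\le1$. We use
\[
\min\{1/x,\sqrt2\}\le\Big(\frac2{1+x}\Big)^3\qquad(0<x\le1).
\]
For $x\le\frac12$, this follows from $(4/3)^3>\sqrt2$. On $[\frac12,1]$, it follows from $(1+x)^3\le8x$, which holds at both endpoints and hence in between. By \eqref{eq:Mrec}, Lemma~\ref{le:laplace}, and \eqref{eq:grec},
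\[
M_l(y)\le\int e^G\,d\IG_\gamma\le\Big(\frac{1+x_*}2\Big)^{-3}e^{G(x_*)-\gamma U(x_*)}\le e^{g_l(y)} .
\]
This completes the induction.

Finally, apply Lemma~\ref{le:laplace} with $\gamma=H_N$ and $G(x)=-m\log x+g_N(H_Nx)$. Its hypotheses hold for the same reasons. As $g_N$ is bounded and non-increasing, there is again a maximizer $x_*\le1$. Since $1/x_*\le x_*^{-3}$, formulas \eqref{eq:Mtop} and \eqref{eq:gtop} give $\E[\psi_i^{m+1}]\le e^{\Psi(m+3)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:mom-mono}]
Let $w$ be non-increasing and take $p=m+1$. We show by induction that $M_l\le e^{mg_l/p}$. Let $\hat g$ be defined like $g_{l-1}$, but with the non-negative weights $w(k)-w(l)$, $k<l$. By \eqref{eq:q}, $g_{l-1}(y')=\hat g(y'+K_l)$. With $\gamma=K_l+y/4$, we therefore have
\[
f(x):=\frac{1+x}2\,e^{-g_{l-1}(y/4+\gamma x)/p}=\frac z{2\gamma}\,e^{-\hat g(z)/p},\qquad z=\gamma(1+x).
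\]
By Lemma~\ref{le:concave}(a), $e^{-\hat g(z)/p}$ is convex in $1/z$. Hence $ze^{-\hat g(z)/p}$ is convex in $z$, and $f$ is convex. The monotonicity assumptions of Lemma~\ref{le:sharp} hold because $\hat g$ is non-increasing and satisfies Lemma~\ref{le:concave}(c). Lemma~\ref{le:sharp} and \eqref{eq:grec} give $M_l(y)\le\int f^{-m}d\IG_\gamma\le e^{mg_l(y)/p}$, as claimed.

For the last integral \eqref{eq:Mtop}, we apply Lemma~\ref{le:laplace} with $\gamma=H_N$ and
\[
G(x)=-m\log x+\tfrac mp\,g_N(H_Nx).
\]
Its hypotheses follow from Lemma~\ref{le:concave} and $m/p\le1$. By \eqref{eq:gtop} and $G(1)\ge0$,
\[
0\le S=G(x_*)-H_NU(x_*)\le\tfrac mp\Psi(p)-\tfrac1pH_NU(x_*).
\]
Thus
\begin{align}\label{eq:almost}
\E[\psi_i^{m+1}]\le x_*^{-1}e^{m\Psi(p)/p},\qquad\text{where }U(x_*)\le\frac{m\Psi(p)}{2^Nh}.
\end{align}
To remove the factor $x_*^{-1}$, extend $w$ by zero to $\{1,\dots,N'\}$ and keep $h$. The weights remain non-increasing, and the new model consists of independent copies of the old one. So the law of $\psi_i$ and the function $\Psi$ do not change. Apply \eqref{eq:almost} to this model and let $N'\to\infty$. Then $x_*\to1$.
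\end{proof}

\begin{proof}[Proof of \eqref{eq:tail}, \eqref{eq:tail-mono}, and \eqref{eq:momB}]
Let $t>0$ and let $p\ge0$ be a subgradient of $I$ at $t$, so that $\Psi(p)=pt-I(t)$. For $0<\lambda<1$, inequality \eqref{eq:cosh} gives
\[
I(t)-(1-\lambda)pt\le I(\lambda t)\le\lambda^2I(t).
\]
Dividing by $1-\lambda$ and letting $\lambda\uparrow1$, we obtain $I(t)\le pt/2$.

If $p\le3$, the upper bound in \eqref{eq:tail} is therefore at least $1$. Otherwise, \eqref{eq:general} and \eqref{eq:mom} with $m=p-3$ give
\[
\log\PP(\varphi_i>t)\le-(p-3)t+\Psi(p)=3t-I(t).
\]
Similarly, \eqref{eq:tail-mono} is trivial for $p\le1$. For $p>1$, we use \eqref{eq:mom-mono} with $m=p-1$:
\[
\log\PP(\varphi_i>t)\le-(p-1)t+\frac{p-1}p\Psi(p)=-I(t)+\frac{I(t)}p\le-I(t)+\frac t2 .
\]
Finally, $e^{\varphi_i}/2\le B_{i\rho}\le e^{\varphi_i}$. By \eqref{eq:tail}, $\E[B_{i\rho}^m]\ge2^{-m}e^{mt-I(t)}$ for every $t\ge0$, and
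\[
\E[B_{i\rho}^m]\le1+m\int_0^\infty e^{(m+3)t-I(t)}dt\le1+me^{\Psi(m+4)}\int_0^\infty e^{-t}dt .
\]
This proves \eqref{eq:momB}.
\end{proof}

Before proving optimality, we compute the resistance $R=(D(0)^{-1})_{ii}$. The constant vector is an eigenvector of $D(0)$ with eigenvalue $h$. For $Q$ of level $l$, the vector $1_{Q'}-1_{Q''}$ is an eigenvector with eigenvalue $2^{-l}(4K_l+H_l)$. These vectors form an orthogonal basis, so
\begin{align}\label{eq:R}
R=\frac1{H_N}+\sum_{l=1}^N\frac1{4K_l+H_l}.
\end{align}

\begin{proof}[Proof that $1/2$ is optimal]
Take $w(l)=4^{1-l}N$ and $h=2^{1-N}N$, and let $N\to\infty$. Then $K_l=N$, $H_l=2N$, and $R\to1/6$. The following estimates hold in probability, uniformly in $l$. Lemma~\ref{le:merge} and $\gamma_l\ge N$ give $\psi_{\Lambda_N}=1+o(1)$, $\xi_l^2=o(N)$, and $X_l=1+o(1)$. The recursion \eqref{eq:spine} for $y_l$ is then a contraction, and it yields $y_l=2N(1+o(1))$. Hence $4\gamma_l=6N(1+o(1))$. Again by \eqref{eq:spine},
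\[
u_i=\log\psi_{\Lambda_N}+\sum_{l=1}^N\log(1+\tau_l),\qquad\tau_l=\frac{\xi_l}{\sqrt{4\gamma_l+\xi_l^2}} .
\]
The variables $\tau_N,\dots,\tau_1$ are martingale differences bounded by $1$, with $\max_l|\tau_l|\to0$ and $\sum_l\tau_l^2\to1/6$. By the martingale central limit theorem, $u_i$ converges in law to a normal variable $Z$ with mean $-1/12$ and variance $1/6$.

If the bound $Ce^{-I(t)+ct}$ held, then \eqref{eq:IR} would give $\PP(Z<-t)\le Ce^{-3t^2+ct}$ for all $t\ge0$. But $\PP(Z<-t)=e^{-3t^2+t/2+o(t)}$ as $t\to\infty$. Hence $c\ge1/2$.
\end{proof}

\section{Proofs of the applications}\label{sec:appl}

\subsection{Small fluctuations}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
We use \eqref{eq:tail}, \eqref{eq:IR}, $\cosh t\le e^{t^2/2}$, and $\tanh t\le t$:
\begin{align*}
\E[B_{i\rho}^m]-1&=m\int_0^\infty\cosh^m t\,\tanh t\;\PP(\varphi_i>t)\,dt\le m\int_0^\infty te^{3t-t^2/(2v)}dt\\
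&=mv\Big(1+3\int_0^\infty e^{3t-t^2/(2v)}dt\Big)\le mv\big(1+3\sqrt{2\pi v}\,e^{9v/2}\big).
\end{align*}
In the other direction, $\PP(B_{i\rho}>1+x)\ge e^{-x/R}$ and $(1+x)^{m-1}\ge e^{mx-mx^2/2-x}$ for $x\ge0$. By Jensen's inequality,
\[
\E[B_{i\rho}^m]-1\ge m\int_0^\infty e^{-x-mx^2/2}e^{-x/v}dx\ge mv\,e^{-v-mv^2}.
\]
Under \eqref{eq:DMR}, formula \eqref{eq:R} gives $R\le\zeta(\alpha)/(2\Wb)$. The assumptions of the last claim thus imply $R\le1/40$ and $mR\le\kappa/4$. Hence $v\le1/30$ and $mv\le\kappa/3$, and the bracket in \eqref{eq:small} is less than $3$.
\end{proof}

\subsection{Exact asymptotics}

In this subsection, we assume equality in \eqref{eq:DMR}, with $\alpha>1$.

\begin{lemma}[Asymptotics of the variational problem]\label{le:variational}
If $L\to\infty$ and $L/N\to0$, then
\[
I(c_\alpha L)\sim\frac{c_\alpha}{\alpha+1}\Wb L^{\alpha+1},\qquad
\Psi(\Wb L^\alpha)\sim\frac{\alpha c_\alpha}{\alpha+1}\Wb L^{\alpha+1}.
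\]
\end{lemma}

\begin{proof}
Since $I(t)+\Psi(p)\ge pt$, it suffices to prove the two upper bounds. By convexity and symmetry, we may restrict to configurations $u_k=v_{d_H(i,k)}$. Set $v_{N+1}=0$ and $v_l=v_0$ for $l<0$. There are $2^{l-1}$ vertices at distance $l\ge1$ from $i$, and $\sum_{l\le0}2^{l-1}=1$. Therefore
\begin{align}\label{eq:radial}
A(u)=\Wb\sum_{l=1}^{N+1}l^\alpha\sum_{j\ge1}2^{1-j}\big(\cosh(v_{l-j}-v_l)-1\big).
\end{align}
For $0\le r<\log2$, let
\[
F(r)=\sum_{j\ge1}2^{1-j}(\cosh jr-1)=\frac{12(\cosh r-1)}{5-4\cosh r},\qquad F'(r)=\frac{12\sinh r}{(5-4\cosh r)^2}.
\]
Define a decreasing function $r:(0,\infty)\to(0,\log2)$ by $F'(r(x))=x^{-\alpha}$. Integrating its inverse gives $\int_0^\infty r(x)dx=c_\alpha$. Integrating by parts twice, we find
\begin{align}\label{eq:energy}
\int_0^\infty x^\alpha F(r(x))\,dx=-\frac1{\alpha+1}\int_0^\infty xr'(x)\,dx=\frac{c_\alpha}{\alpha+1}.
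\end{align}
The boundary terms vanish because $x^{\alpha+1}F(r(x))\le xr(x)$, which tends to $0$ at both ends.

\paragraph{Upper bound for $I$.}
Fix $n\ge3$ and let $r_n=r1_{[1/n,n]}$, extended by zero to $\R$. For $t\to\infty$ with $t/N\to0$, take
\begin{align}\label{eq:test}
v_l=\sum_{k>l}r_n(k/\ell),\qquad\ell=t\Big/\int r_{n-1}(x)\,dx .
\end{align}
Eventually $v_0\ge t$ and $v_{N+1}=0$. After division by $\Wb\ell^{\alpha+1}$, the terms of \eqref{eq:radial} with a fixed $j$ form a Riemann sum. For $\ell\ge1$, it is at most $(n+j)^{\alpha+1}2^{1-j}e^{jr(1/n)}$, which is summable in $j$. Hence
\[
\frac{A(u)}{\Wb\ell^{\alpha+1}}\to\int_0^\infty x^\alpha F(r_n(x))\,dx\le\frac{c_\alpha}{\alpha+1}.
\]
Since $I(t)\le I(v_0)\le A(u)$, and $\int r_{n-1}\to c_\alpha$ as $n\to\infty$, the bound for $I$ follows.

\paragraph{Upper bound for $\Psi$.}
Let $p=\Wb L^\alpha$ and $T(z)=\max_a\{za-\cosh a+1\}$. The function $T$ is even and convex, and $0\le T(z)\le|z|\arsinh|z|$. Suppose that numbers $J_{l,j}$, vanishing for $l>N+1$ and for large $j$, satisfy
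\begin{align}\label{eq:flow}
\sum_{j\ge1}\sum_{l=k}^{k+j-1}J_{l,j}=1\qquad(1\le k\le N+1).
\end{align}
Then $v_0=\sum_{l,j}J_{l,j}(v_{l-j}-v_l)$. Maximizing term by term in \eqref{eq:radial} gives
\begin{align}\label{eq:dual}
\frac{\Psi(p)}{pL}\le\frac1L\sum_{l=1}^{N+1}\sum_{j\ge1}2^{1-j}(l/L)^\alpha\,T\big(2^{j-1}(l/L)^{-\alpha}J_{l,j}\big).
\end{align}
Put $\theta_j(x)=2^{1-j}x^\alpha\sinh(jr(x))$, so that $\sum_jj\theta_j=1$. For fixed $n$, let
\[
\theta_j^n=\theta_j1_{[1/n,n]}\ \ (2\le j\le n),\qquad\theta_j^n=0\ \ (j>n),\qquad\theta_1^n=1-\sum_{j\ge2}j\theta_j^n\in[0,1].
\]
Take $J_{l,j}=\theta_j^n(l/L)$ for $j\ge2$, and define $J_{l,1}$ by \eqref{eq:flow}. Then $|J_{l,1}|\le n$, and $J_{\lceil xL\rceil,1}\to\theta_1^n(x)$ for almost every $x>0$. The function $x^\alpha T(nx^{-\alpha})$ is non-increasing, and it is integrable because $\alpha>1$. By dominated convergence, the right-hand side of \eqref{eq:dual} tends to
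\[
\int_0^\infty\sum_{j\ge1}2^{1-j}x^\alpha\,T\big(2^{j-1}x^{-\alpha}\theta_j^n(x)\big)\,dx .
\]
Now let $n\to\infty$, using dominated convergence for $j=1$ and monotone convergence for $j\ge2$. Since $T(\sinh a)=a\sinh a-\cosh a+1$, the limit is $\int_0^\infty\big(r(x)-x^\alpha F(r(x))\big)dx$. By \eqref{eq:energy}, it equals $\alpha c_\alpha/(\alpha+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Parts (a) and (b) follow from Lemma~\ref{le:variational} and Theorems~\ref{thm:tail} and~\ref{thm:moments}. Let $\eps\in(0,1)$. By (a) and a union bound, $\PP(\max_i\varphi_i>(1+\eps)t_N)\to0$.

For the lower bound in (c), let $t=(1-\eps)t_N$. Let $u^*$ be the configuration \eqref{eq:test}, with $n$ fixed so large that eventually
\[
u_i^*\ge t,\qquad A(u^*)\le(1-\eps)N\log2 .
\]
We mark its block variables by a star. Since $u^*$ is non-increasing in the distance from $i$, all $\xi_k^*$ are non-negative. By Lemma~\ref{le:merge}(c), $\sum_k(\xi_k^*)^2\le2A(u^*)$.

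Let $l=\lceil\sqrt N\rceil$. Then $t=o(l)$, because $\alpha>1$. The configuration $u^*$ is bounded by $O(t)$ and vanishes outside a block of level $O(t)$. Hence $\psi^*_{Q_l}\to1$ and $y_l^*\sim H_l$.

Choose $\lambda>1$ with $\lambda^2(1-\eps)<1$. Call a block $Q$ of level $l$ \emph{good} if $\psi_Q\ge1/2$ and $y_Q\le\lambda y_l^*$. By \eqref{eq:R}, the resistance of the model in Lemma~\ref{le:merge}(a) tends to $0$. Applying \eqref{eq:tail} and \eqref{eq:IR} to that model gives $\E|\psi_Q-1|\to0$. The quantity $y_Q\psi_Q/H_l$ is a deterministic convex combination of $1$ and of averages of level $l$, so it also tends to $1$ in $L^1$. Thus a given block is good with probability tending to $1$. By Markov's inequality, with probability tending to $1$ at least half of the blocks of level $l$ are good.

Select a vertex $j$ in each block $Q$ of level $l$, and consider the variables $\xi_k,X_k,\gamma_k,y_k$ belonging to $j$. Call $Q$ \emph{successful} if $\xi_k\ge\sqrt\lambda\,\xi_k^*$ for $k=1,\dots,l$. By Lemma~\ref{le:merge}(b), these events are independent of each other and of $\F_l$. There is $c=c(\lambda)>0$ such that a standard normal variable exceeds any $a\ge0$ with probability at least $ce^{-\lambda a^2/2}$. So each block is successful with probability at least
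\[
c^le^{-\lambda^2A(u^*)}\ge c^l\,2^{-\lambda^2(1-\eps)N}.
\]
Multiplied by $2^{N-l-1}$, this tends to infinity. Hence, with probability tending to $1$, some block is both good and successful.

In such a block, we argue by downward induction from $k=l$. If $y_k\le\lambda y_k^*$, then $\gamma_k\le\lambda\gamma_k^*$. This implies $\xi_k/\sqrt{\gamma_k}\ge\xi_k^*/\sqrt{\gamma_k^*}$, that is, $X_k\le X_k^*$. Then \eqref{eq:spine} gives $y_{k-1}\le\lambda y_{k-1}^*$. Consequently, for large $N$,
\[
e^{\varphi_j}\ge\psi_j=\psi_Q\prod_{k=1}^l\frac2{1+X_k}\ge\frac{\psi_i^*}{2\psi^*_{Q_l}}\ge\frac{e^t}3 .
\]
As $\eps$ was arbitrary, (c) follows.
\end{proof}

\subsection{Long-range weights}

We use Poudevigne's monotonicity theorem \cite[Theorem 6]{P}, in the form recorded in \cite{DMR23}. It states that, for convex $f$, the expectation $\E[f(e^{u_i})]$ is non-increasing in every weight, including the pinning weights. Take $f(x)=x^{m+1}$ and apply Lemma~\ref{le:general}. The proof of \eqref{eq:tail} then shows that
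\begin{align}\label{eq:transfer}
\PP(\varphi_i>t)\le e^{-I^H(t)+3t}
\end{align}
whenever the weights dominate those of a hierarchical model whose minimal action is $I^H$.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
Put $t=\arcosh z$ and $\beta=1-\sigma/d$. Then $z\le e^t\le2z$. The constants $c,C$ may change from line to line.

\paragraph{Upper bound.}
Identify $\Lambda$ with $\Lambda_N$, $N=nd$, by interleaving the binary digits of the coordinates, as in \cite{DMR23}. Then $|j-k|\le2^{1+d_H(j,k)/d}$. Moreover, $W_{j\rho}\ge c2^{-n\sigma}$. So the weights dominate a hierarchical model with $K_l\ge c2^{\beta l}$ and $H_N\ge c2^{\beta N}$. In that model, Lemma~\ref{le:merge}(c) gives
\[
2A(u)\ge H_N(\log\psi_{\Lambda_N})^2+\sum_lK_l(\log X_l)^2 .
\]
We have $\log\frac2{1+x}\le\min\{\log2,|\log x|\}$. By \eqref{eq:spine} and the Cauchy--Schwarz inequality, for $0\le k\le N$,
\[
u_i\le k\log2+|\log\psi_{\Lambda_N}|+\sum_{l>k}|\log X_l|\le k\log2+C\big(2^{-\beta k}A(u)\big)^{1/2}.
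\]
Take $k=\lfloor\log_2z\rfloor-1$. This is allowed for $z\ge2$, because $|\Lambda|\ge z$. Then $t-k\log2\ge\log2$, so $I^H(t)\ge cz^\beta$. For large $z$, the upper bound follows from \eqref{eq:transfer}.

\paragraph{Lower bound.}
Translate $i$ to the origin, let $L=e^{t/d}$, and fix $a\in(\sigma,d)$. Set $\psi_0=L^d$ and $\psi_j=\max\{1,(L/|j|)^a\}$ for $j\ne0$. This function equals $1$ outside $\Lambda$, so
\[
I(t)\le\Wb\sum_{|j|<L}\ \sum_{k\ne j,\ |k|\ge|j|}|j-k|^{-d-\sigma}U(\psi_j/\psi_k).
\]
Since $U(x)\le x$ for $x\ge1$ and $\sigma<a<d$, the terms with $|k|\ge2|j|$ contribute at most
\[
C\sum_{|j|<L}\psi_j\sum_{k\ne0}\frac{|k|^{-d-\sigma}}{\psi_k}\le CL^d\,L^{-\sigma}.
\]
In the other terms, $|j-k|\le3|j|$ and $U(\psi_j/\psi_k)\le C|j-k|^2/|j|^2$. Because $\sigma<\min\{d,2\}$, they contribute at most $C\sum_{0<|j|<L}|j|^{-\sigma}\le CL^{d-\sigma}$. Thus $I(t)\le Cz^\beta$, and Lemma~\ref{le:general} gives the lower bound.
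\end{proof}

\end{document}
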